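\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\title{Unitary Similarity and Orbit Closures of Matrix Tuples in Nearly Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\maketitle

\begin{abstract}
Two $g$-tuples of complex $n\times n$ matrices are unitarily similar if one unitary matrix conjugates the first tuple into the second. We decide this relation by a randomized algorithm with $O((n^{\omega}+gn^2)\log^2n)$ arithmetic operations, where $\omega$ is an exponent of matrix multiplication. The same bound holds, over every field, for the intersection of orbit closures under simultaneous conjugation. With $O(\log n)$ spectral decompositions and $O(gn^\omega\log^4n)$ further operations, we also find the conjugating unitary matrix and split a tuple into indecomposable summands. The proofs rest on a general fact: from any generators of an algebra of dimension $D$, one obtains by $O(\log^2D)$ multiplications a system whose words of length $O(\log D)$ span the algebra.
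\end{abstract}

\section{Introduction}

Let
$$A=(A_1,\dots,A_g),\qquad B=(B_1,\dots,B_g)$$
be tuples of $n\times n$ matrices over a field $\mathbb F$, with $n\ge2$. For $\mathbb F=\mathbb C$, they are {\it unitarily similar} if there is a unitary matrix $U$ such that $UA_i=B_iU$ for all $i$. For arbitrary $\mathbb F$, each tuple makes $\mathbb F^n$ a module over the free algebra on $g$ letters, and we write $A\sim B$ if the two modules have the same composition factors, counted with multiplicities. Over an algebraically closed field, $A\sim B$ means that the closures of the orbits of $A$ and $B$ under simultaneous conjugation intersect \cite{Ar}.

We ask whether these relations can be recognized about as quickly as two matrices can be multiplied. Fix $2<\omega\le3$ such that $n\times n$ matrices over the given field can be multiplied in $O(n^\omega)$ operations; one may take $\omega=2.372$ \cite{Al}. For $g=1$, the relation $\sim$ is the equality of characteristic polynomials, which Keller-Gehrig \cite{KG} computed in $O(n^\omega\log n)$ operations. Unitary similarity involves the two noncommuting matrices $A_1$ and $A_1^*$ already for $g=1$.

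Three kinds of methods are available for several matrices.

\begin{itemize}
\item One can reduce the matrices block by block. This goes back to Littlewood \cite{Li}; Sergeichuk \cite{Se} treats representations of quivers. A recent algorithm of this kind, due to Harikrishna, Vittal Rao, and Ramakrishnan \cite{HVR}, has cost $O(gn^4)$.

\item One can solve the linear equations for an intertwining matrix, as in the module isomorphism algorithms \cite{BL,CIK}. These equations have $n^2$ unknowns.

\item One can compare invariants, for instance traces of words as in Specht's criterion \cite{Sp,GHS}. Deterministic polynomial-time tests of $\sim$ were obtained in this way by Forbes and Shpilka \cite{FS} in characteristic zero and by Derksen and Makam \cite{DM} in general. A randomized test examines all words of length at most $L$ by multiplying $L$ random linear combinations of $I$ and the given matrices. By Shitov's theorem \cite{Sh} (see also \cite{Spr}), $L=O(n\log n)$ suffices, and the cost is $O((n^{\omega+1}+gn^3)\log n)$.
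\end{itemize}

The last bound is the best earlier one that we know. Better estimates of $L$ cannot bring the exponent of that test below $\omega+1$. Indeed, if one nonzero entry of the cyclic shift matrix is replaced by $\zeta$ with $|\zeta|=1$, then the traces of words of length less than $n$ in this matrix and its adjoint do not depend on $\zeta$.

In Section \ref{s2} we therefore change the generators. We show that $O(\log^2D)$ multiplications of random sums turn any generating system of an algebra of dimension at most $D$ into a system of length $O(\log D)$. The model for this statement is the reachability lemma of Babai and Szemer\'edi \cite{BS} for finite groups, together with Babai's randomized construction of short generating systems \cite{Ba}. The main step is a probabilistic relative of the rank concentration of Agrawal, Saha, and Saxena \cite{ASS}.

In Section \ref{s3} we test $\sim$ and unitary similarity in
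$$O\bigl((n^\omega+gn^2)\log^2n\bigr)$$
operations. Up to the logarithmic factor, this is the cost of reading the input and of one matrix product. The result covers unitary and Euclidean representations of quivers. For matrices of Gaussian integers, an analogous bound holds for bit operations.

In Section \ref{s4} we construct the conjugating unitary matrix and decompose a tuple into indecomposable summands. Random elements of an algebra or of its commutant are a standard means for such decompositions \cite{EG,MKKK,MM}. The bounds of Eberly and Giesbrecht \cite{EG} leave the cost of producing random elements of the algebra as a separate term. Here all the elements that we need are produced from the given matrices within the stated bounds.

All our algorithms are randomized and exact. We do not treat approximate similarity (see \cite{AZ}), canonical forms, or ordinary similarity of tuples that are not semisimple.

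\section{Generating systems of small length}\label{s2}

In this section, $R$ is an associative algebra with $1$ over an arbitrary field $\mathbb F$, and $D\ge2$ is an integer such that $\dim R\le D$. A {\it system} is a finite list $S$ of elements of $R$ that contains $1$. We denote by $S^k$ the linear span of all products of $k$ members of $S$. The chain $S^0\subseteq S^1\subseteq\cdots$ increases strictly until it becomes constant. Hence, if $S$ generates $R$, then its {\it length}
$$l(S):=\min\{k\,|\,S^k=R\}$$
is less than $D$.

A {\it random sum} from $S$ is an element $\sum_{s\in S}\varepsilon_ss$, in which the $\varepsilon_s$ are independent and uniform in $\{0,1\}$.

\subsection{The construction}

Fix $0<\varepsilon<1$ and put
$$k:=\lceil\log_2(D/\varepsilon)\rceil,\quad m:=4k,\quad c:=2^8,\quad h:=\lceil\log_{8/7}D\rceil .$$
A {\it round} applied to a system $S$ draws independent random sums $x_{ia},y_{ia}$ from $S$ and appends to $S$ the products
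\begin{equation}\label{e1}
z_{ia}:=x_{ia}y_{ia},\qquad 1\le i\le m,\quad 1\le a\le c.
\end{equation}
The construction consists of $h$ consecutive rounds. It makes no tests in $R$. We have not tried to optimize the constants.

\begin{theorem}\label{t2}
Let the construction be applied to a system that generates $R$. It makes
$$hcm=O\bigl(\log D\cdot\log(D/\varepsilon)\bigr)$$
multiplications and appends the same number of elements. With probability at least $1-\varepsilon$, the resulting system has length at most
$$\ell:=56k+1.$$
\end{theorem}

The proof uses three lemmas.

\begin{lemma}\label{l1}
Let $P$ be a nonzero multilinear mapping from $\mathbb F^{s_1}\times\dots\times\mathbb F^{s_r}$ to a vector space. Let all coordinates of $v_1,\dots,v_r$ be chosen independently and uniformly from a finite set $\Omega\subseteq\mathbb F$. Then
$$\Pr[P(v_1,\dots,v_r)\ne0]\ge(1-1/|\Omega|)^r\ge1-r/|\Omega|.$$
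\end{lemma}

\begin{proof}
The vectors $v_1$ for which $P(v_1,\cdot,\dots,\cdot)$ is identically zero form a proper subspace. Some standard basis vector lies outside it. When the other coordinates of $v_1$ are fixed, at most one value of the corresponding coordinate puts $v_1$ into the subspace. Induction on $r$ completes the proof.
\end{proof}

For the analysis of a round, we supplement \eqref{e1} by $m$ further products $z_{i0}=x_{i0}y_{i0}$ of independent random sums from $S$. They are not computed by the algorithm. All the $z_{ia}$, $0\le a\le c$, are independent and identically distributed. For $\alpha\in\{0,\dots,c\}^m$, put
$$w_\alpha:=z_{1\alpha_1}z_{2\alpha_2}\cdots z_{m\alpha_m},\qquad Z(\alpha):=\{i\,|\,\alpha_i=0\},$$
$$\mathcal B(\alpha):=\{\beta\in\{0,\dots,c\}^m\,|\,\beta_i=\alpha_i\text{ for all }i\notin Z(\alpha)\}.$$
We call $\alpha$ {\it essential} if $w_\alpha$ is not a linear combination of the $w_\beta$ with $\beta\in\mathcal B(\alpha)\setminus\{\alpha\}$. Each of these $\beta$ satisfies $Z(\beta)\subsetneq Z(\alpha)$.

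\begin{lemma}\label{l2}
A given $\alpha$ is essential with probability at most $D(c+1)^{-|Z(\alpha)|}$.
\end{lemma}

\begin{proof}
For $\beta\in\mathcal B(\alpha)$, let $E_\beta$ be the event that $w_\beta$ is not in the span of the $w_\gamma$ with $\gamma\in\mathcal B(\alpha)\setminus\{\beta\}$. The elements $w_\beta$ for which $E_\beta$ occurs are linearly independent. Therefore at most $D$ of these events occur at once, and
$$\sum_{\beta\in\mathcal B(\alpha)}\Pr[E_\beta]\le D.$$
A permutation of $z_{i0},\dots,z_{ic}$ for some $i\in Z(\alpha)$ preserves the joint distribution. Such permutations generate a group that acts transitively on $\mathcal B(\alpha)$. Hence the $(c+1)^{|Z(\alpha)|}$ summands are equal.
\end{proof}

\begin{lemma}\label{l3}
If a round transforms $S$ into $T$, then
$$\Pr\bigl[S^{8k}\not\subseteq T^{7k}\bigr]\le D\,2^{-m}.$$
\end{lemma}

\begin{proof}
Let $w:=z_{10}\cdots z_{m0}$. We estimate the probability of $w\notin T^{7k}$ from both sides.

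The element $w_\alpha$ is a product of $m-|Z(\alpha)|$ members of $T$ and $2|Z(\alpha)|$ elements of $S^1$. Thus $w_\alpha\in T^{7k}$ whenever $|Z(\alpha)|\le3k$. If no $\alpha$ with $|Z(\alpha)|>3k$ is essential, then induction on $|Z(\alpha)|$ puts every $w_\alpha$, and in particular $w$, into $T^{7k}$. There are $\binom mu c^{m-u}$ indices $\alpha$ with $|Z(\alpha)|=u$. By Lemma \ref{l2},
\begin{equation}\label{e2}
\Pr[w\notin T^{7k}]\le D\sum_{u>3k}\binom mu c^{m-2u}\le D\,2^mc^{-2k}=D\,2^{-3m}.
\end{equation}

Now fix an outcome of the round for which $S^{8k}\not\subseteq T^{7k}$. Since $2m=8k$, the class of
$$w=x_{10}y_{10}\cdots x_{m0}y_{m0}$$
in $R/T^{7k}$ is a nonzero multilinear function of the coefficient vectors of its $2m$ factors. These vectors are independent of the round. By Lemma \ref{l1} with $\Omega=\{0,1\}$, the class is nonzero with probability at least $2^{-2m}$. Consequently,
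$$\Pr[w\notin T^{7k}]\ge2^{-2m}\Pr\bigl[S^{8k}\not\subseteq T^{7k}\bigr].$$
Together with \eqref{e2}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We apply Lemma \ref{l3} to each round, conditionally on the preceding ones. Since $h\le D^3$, the inclusion $S^{8k}\subseteq T^{7k}$ fails in some round with probability at most
$$hD\,2^{-4k}\le D^4(\varepsilon/D)^4\le\varepsilon.$$
If it holds, then $S^{8kj}\subseteq T^{7kj}$ for all $j$, and so
$$l(T)\le7k\left\lceil\frac{l(S)}{8k}\right\rceil\le\frac78\,l(S)+7k.$$
After $h$ such rounds, the length is at most $(7/8)^hD+56k\le\ell$.
\end{proof}

\subsection{Limits of the construction}

Two examples show what can be expected of a system of length $O(\log D)$.

(i) {\it A logarithmic number of multiplications is necessary.} Let $R=\mathbb F[t]/(t^D)$ and start from $1,t$. After $s$ multiplications and any number of linear operations, every computed element is represented by a polynomial of degree at most $2^s$. A system of length $\ell$ therefore requires $\ell\,2^s\ge D-1$.

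(ii) {\it Additions are necessary.} For a word $a_1\cdots a_{n-1}$ in the letters $1,2$, consider the $n\times n$ matrices
$$A_a:=\sum_{t:\,a_t=a}E_{t,t+1},\qquad a=1,2.$$
Among all words in $A_1,A_2$, only the given one has a nonzero entry at $(1,n)$. Hence it must be a product of $\ell$ members of any system of words that has length $\ell$. At most $(s+3)^{2s}$ words can be the outcome of $s\ge1$ multiplications. So, for most choices of $a_1\cdots a_{n-1}$, a construction without additions needs $\Omega(n/\log n)$ multiplications.

\section{Recognition of equivalent tuples}\label{s3}

We count field operations, tests for zero, and random choices from a given finite set. Over $\mathbb C$, conjugation is also an operation.

\subsection{Composition factors}

Let $R$ be the algebra generated by the matrices $A_i\oplus B_i$. Each of its elements has the form $X=X_A\oplus X_B$, and so we may take $D=2n^2$. The test has three steps.

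\begin{itemize}
\item[1)] Apply Theorem \ref{t2} with $\varepsilon=1/4$ to the system $I,\ A_1\oplus B_1,\dots,A_g\oplus B_g$. Let $S$ be the resulting system.

\item[2)] Fix a set $\Omega$ of $4\ell$ elements of a field $\mathbb K$. Here $\mathbb K=\mathbb F$ if $\mathbb F$ is large enough, and otherwise $\mathbb K$ is the smallest sufficiently large extension of $\mathbb F$. Compute
\begin{equation}\label{e3}
X:=x_1x_2\cdots x_\ell,
\end{equation}
where the $x_j$ are linear combinations of the members of $S$ with independent uniform coefficients from $\Omega$.

\item[3)] Answer ``equivalent'' if and only if $X_A$ and $X_B$ have the same characteristic polynomial. In characteristic zero, compare only their traces.
\end{itemize}

\begin{theorem}\label{t3}
The test makes $O((n^\omega+gn^2)\log^2n)$ operations in $\mathbb F$.

{\rm(a)} If $A\sim B$, then it always answers ``equivalent''.

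{\rm(b)} If $A\not\sim B$, then it answers ``not equivalent'' with probability at least $1/2$.
\end{theorem}

\begin{proof}
Step 1 makes $O(\log^2n)$ matrix multiplications and forms $O(\log^2n)$ sums of at most $g+O(\log^2n)$ matrices. Since $\omega>2$, this is within the stated bound. Steps 2 and 3 take $O((n^\omega+gn^2)\log n)$ operations in $\mathbb K$ by \cite{KG}. The degree of $\mathbb K$ over $\mathbb F$ is $O(\log\ell)$, so each of these costs $O(\log^2\ell)=O(\log n)$ operations in $\mathbb F$. If $\mathbb K\ne\mathbb F$, then $|\mathbb K|=O(\ell^2)$ and $\mathbb K$ can be found by exhaustive search.

(a) The matrices $X_A$ and $X_B$ are the values at $A$ and $B$ of one noncommutative polynomial. The characteristic polynomial of such a value depends only on the composition factors.

(b) We use the argument of the Brauer--Nesbitt theorem. If two simple $R$-modules are not isomorphic, then some element of $R$ acts as $1$ on the first and as $0$ on the second. Hence they have no common composition factor over the algebraic closure $\bar{\mathbb F}$. Therefore $A\not\sim B$ over $\bar{\mathbb F}$ as well.

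Let $P_1,\dots,P_t$ be the nonisomorphic simple modules over $\bar R:=R\otimes\bar{\mathbb F}$. Let $d_j$ be the multiplicity of $P_j$ in $A$ minus its multiplicity in $B$. Not all $d_j$ are zero. In characteristic $p>0$, let $q$ be the largest power of $p$ that divides all $d_j$; in characteristic zero, let $q=1$. The homomorphism $\bar R\to\prod_j\End(P_j)$ is surjective, and some $d_j/q$ is nonzero in $\bar{\mathbb F}$. Hence the linear form
$$\varphi(Y):=\sum_j\frac{d_j}{q}\tr(Y|P_j)$$
on $\bar R$ is nonzero.

Suppose that the test answers ``equivalent''. We claim that $\varphi(X)=0$. In characteristic zero, this holds since $\varphi(X)=\tr X_A-\tr X_B$. In characteristic $p$, let $\chi_j$ be the characteristic polynomial of $X$ on $P_j$. Then $\prod_j\chi_j^{d_j}=1$. Raising to the $q$th power is injective on rational functions, and so
$$\prod_{d_j>0}\chi_j^{d_j/q}=\prod_{d_j<0}\chi_j^{-d_j/q}.$$
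The second highest coefficients of these monic polynomials give $\varphi(X)=0$.

With probability at least $3/4$, we have $S^\ell=R$. In this case $\varphi(X)$ is a nonzero $\mathbb K$-multilinear function of the coefficient vectors of $x_1,\dots,x_\ell$. By Lemma \ref{l1}, it vanishes with probability at most $1/4$.
\end{proof}

\subsection{Unitary similarity}

For a complex tuple $A$, put
$$\hat A:=(A_1,\dots,A_g,A_1^*,\dots,A_g^*).$$
The following lemma is classical.

\begin{lemma}\label{l4}
The tuples $A$ and $B$ are unitarily similar if and only if $\hat A\sim\hat B$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. The modules given by $\hat A$ and $\hat B$ are semisimple, because the orthogonal complement of a submodule is a submodule. Thus $\hat A\sim\hat B$ gives a nonsingular $T$ with $TA_i=B_iT$ and $TA_i^*=B_i^*T$. Then $T^*T$ commutes with every $A_i$, and we may take $U=T(T^*T)^{-1/2}$.
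\end{proof}

\begin{theorem}\label{t4}
Unitary similarity of two $g$-tuples of complex $n\times n$ matrices can be tested, with one-sided error of probability at most $1/2$,

{\rm(a)} in $O((n^\omega+gn^2)\log^2n)$ arithmetic operations;

{\rm(b)} in $(n^\omega+gn^2b)\log^{O(1)}(gnb)$ bit operations if all entries are Gaussian integers of modulus at most $2^b$, $b\ge1$.
\end{theorem}

In (b), the exponent $\omega$ is assumed to come from a recursive bilinear algorithm with rational coefficients. Such an algorithm can be reduced modulo all but finitely many primes.

\begin{proof}
(a) Apply Theorem \ref{t3} to $\hat A$ and $\hat B$, and use Lemma \ref{l4}.

(b) Take $\Omega=\{1,\dots,4\ell\}$. The test then computes the Gaussian integer $\Delta:=\tr X_A-\tr X_B$ by matrix additions and multiplications. Let $s=2g+O(\log^2n)$ be the size of the final system. If all members of a system have operator norm at most $\mu\ge1$, then after a round they have norm at most $(s\mu)^2$. There are $O(\log n)$ rounds, followed by \eqref{e3}. Hence $|\Delta|\le2^M$ for an explicit $M=(gnb)^{O(1)}$.

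A nonzero $\Delta$ is divisible by at most $M$ rational primes. We choose a random prime $p$ with $O(\log M)$ digits, from a range so large that $p$ divides a given nonzero $\Delta$ with probability at most $1/4$. We reduce the input modulo $p$ and run the test in $\mathbb Z[i]/(p)$. This has the stated cost. Similar tuples are always accepted, and other tuples are rejected with probability bounded below by a positive constant. A bounded number of repetitions finishes the proof.
\end{proof}

Let $Q$ be a quiver with vertices $1,\dots,r$. A {\it unitary} ({\it Euclidean}) {\it representation} of $Q$ of dimension $(d_1,\dots,d_r)$ consists of a complex (real) $d_j\times d_i$ matrix $A_\alpha$ for every arrow $\alpha:i\to j$. An {\it isometry} from $A$ to $B$ consists of unitary (orthogonal) matrices $U_1,\dots,U_r$ such that $U_jA_\alpha=B_\alpha U_i$. Put $n:=d_1+\dots+d_r$, and let $N$ be the total number of entries of the $A_\alpha$.

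\begin{corollary}\label{c1}
Isometry of unitary or Euclidean representations of a quiver can be tested, with one-sided error of probability at most $1/2$, in $O((n^\omega+N)\log^2n)$ operations.
\end{corollary}

\begin{proof}
Discard the vertices with $d_i=0$. Regard each $A_\alpha$ as an $n\times n$ matrix with a single nonzero block, and add the matrix
$$\Lambda:=1I_{d_1}\oplus2I_{d_2}\oplus\dots\oplus rI_{d_r}.$$
A unitary matrix commutes with $\Lambda$ if and only if it is block diagonal. So isometries of unitary representations are exactly unitary similarities of these tuples. A linear combination of the matrices of the tuple and their adjoints costs $O(N+n^2)$ operations, which replaces $gn^2$ in Theorem \ref{t4}(a). Finally, by \cite[Theorem 4.1(a)]{Se}, two Euclidean representations are isometric over $\mathbb R$ if and only if they are isometric over $\mathbb C$.
\end{proof}

\section{Construction of isometries and decompositions}\label{s4}

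The matrices that we now seek need not have entries in the field generated by the input. We therefore allow square roots of positive numbers and {\it spectral decompositions}: given a Hermitian matrix of size at most $2n$, such a decomposition returns its eigenvalues and an orthonormal basis of eigenvectors. We count the spectral decompositions separately.

A tuple is {\it indecomposable} if it is not unitarily similar to a direct sum of two tuples of positive sizes.

\begin{theorem}\label{t5}
Each of the following problems is solved by a randomized algorithm with $O(gn^\omega\log^4n)$ arithmetic operations and $O(\log n)$ spectral decompositions.

{\rm(a)} Given $A$, find a unitary matrix $U$ such that $U^*AU$ is a direct sum of indecomposable tuples, in which unitarily similar summands are equal. The output is correct with probability at least $1-1/n$.

{\rm(b)} Given $A$ and $B$, find a unitary matrix $U$ with $UA_i=B_iU$ for all $i$, or establish that there is none. The output is always correct, and the bounds refer to the expected cost.
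\end{theorem}

Let $R$ be the algebra generated by $\hat A$ on $V=\mathbb C^n$. By the structure theorem for matrix $*$-algebras, there is an orthogonal decomposition
\begin{equation}\label{e4}
V=\bigoplus_{j=1}^tP_j\otimes M_j,\qquad R=\bigoplus_{j=1}^t\End(P_j)\otimes I .
\end{equation}
It is not known to the algorithm. For $Y\in R$, we write $Y=\bigoplus_jY_j\otimes I$.

We first apply Theorem \ref{t2} with $D=n^2$ and $\varepsilon=1/(3n)$. It gives a system $S$ with $2g+O(\log^2n)$ members and a number $\ell=O(\log n)$. In Lemmas \ref{l5}--\ref{l8}, we assume that $S^\ell=R$.

\subsection{A projection of rank one in every component}

\begin{lemma}\label{l5}
Given a subspace $W$ of $V$ or of $V\oplus V$, one can compute a basis of the submodule $RW$, and the orthogonal projection onto it, in $O(gn^\omega\log^3n)$ operations.
\end{lemma}

\begin{proof}
Replace $W$ by $\sum_{s\in S}sW$, and do this $\ell$ times. A basis of an image or of a sum of two subspaces costs $O(n^\omega)$ operations \cite[Chapter 16]{BCS}. If the columns of $Y$ form the final basis, then the projection is $Y(Y^*Y)^{-1}Y^*$.
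\end{proof}

Put $\Omega:=\{1,\dots,3n^3(\ell+1)\}$. By a {\it Hermitian sample} we mean
$$H:=(a+bi)X+(a-bi)X^*,$$
where $X$ is formed as in \eqref{e3}, and $a,b\in\Omega$ are further independent uniform choices.

\begin{lemma}\label{l6}
If $\varphi$ is a nonzero $\mathbb R$-linear mapping defined on the Hermitian elements of $R$, then a Hermitian sample satisfies $\Pr[\varphi(H)=0]\le1/(3n^3)$.
\end{lemma}

\begin{proof}
The products of $\ell$ members of $S$, together with their multiples by $i$, span $R$ over $\mathbb R$. Their Hermitian parts therefore span the Hermitian elements. So $\varphi(H)$ is a nonzero $\mathbb R$-multilinear function of $(a,b)$ and of the $\ell$ coefficient vectors in \eqref{e3}. Apply Lemma \ref{l1}.
\end{proof}

Lemma \ref{l6} concerns only linear conditions, and it does not imply that $H_j$ has distinct eigenvalues. The next lemma needs only two distinct eigenvalues at each step.

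\begin{lemma}\label{l7}
Within the bounds of Theorem \ref{t5}, one can compute an orthogonal projection $e\in R$ such that, with probability at least $1-1/(3n)$,
\begin{equation}\label{e5}
\rank e_1=\dots=\rank e_t=1.
\end{equation}
\end{lemma}

\begin{proof}
We start with $e=I$ and repeat the following step. Draw a new Hermitian sample $H$ and diagonalize $eHe$ on $eV$. Select each eigenspace independently with probability $1/2$, and let $f$ be the orthogonal projection onto the sum of the selected eigenspaces. It is a polynomial in $e$ and $eHe$, so $f\in R$. By Lemma \ref{l5}, compute the orthogonal projection $z$ onto
$$RfV=\bigoplus_{f_j\ne0}P_j\otimes M_j .$$
Replace $e$ by
$$e':=f+e(I-z).$$
Then $e'_j=f_j$ if $f_j\ne0$, and $e'_j=e_j$ otherwise. Hence $e'$ is an orthogonal projection in $R$, and $1\le\rank e'_j\le\rank e_j$ for all $j$.

Fix $j$ with $r:=\rank e_j\ge2$. By Lemma \ref{l6}, the operator $e_jH_je_j$ on $e_jP_j$ is nonscalar with probability at least $1/2$. Suppose that it is. For each of its eigenvalues, the probability that this eigenvalue is not selected while some other eigenvalue of it is selected is at least $1/4$. In that event $e'_j=f_j$, and the corresponding eigenspace is removed from $e_jP_j$. The dimensions of these eigenspaces add up to $r$, so the expected loss of rank is at least $r/4$. Without the supposition, it is at least $r/8$.

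Thus each step multiplies the expectation of $\sum_j(\rank e_j-1)$ by at most $7/8$. This sum is initially less than $n$. After $\lceil\log_{8/7}(3n^2)\rceil$ steps, it is nonzero with probability at most $1/(3n)$. Each step costs $O(gn^\omega\log^3n)$ operations and a bounded number of spectral decompositions.
\end{proof}

\subsection{Extension of operators}

Suppose that \eqref{e5} holds, and put
$$E_j:=e_jP_j\otimes M_j .$$
A unit vector of $e_jP_j$ identifies $E_j$ isometrically with $M_j$. The resulting identification of their operators does not depend on the vector.

For a new Hermitian sample $H$, the operator $eHe$ acts on $E_j$ as the scalar $\tr(e_jH_j)$. These scalars are distinct linear forms in $H$. By Lemma \ref{l6}, their values are pairwise distinct with probability at least $1-1/(3n)$. In this case, diagonalization of $eHe$ on $eV$ gives orthonormal bases of all the $E_j$.

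\begin{lemma}\label{l8}
Given operators $C_j$ on $E_j$ for $1\le j\le t$, one can compute the operator
$$\tilde C:=\bigoplus_jI\otimes C_j$$
on $V$ in $O(gn^\omega\log^3n)$ operations.
\end{lemma}

\begin{proof}
The restriction of $\tilde C$ to $eV$ is the given operator $C:=\bigoplus_jC_j$. Since $\tilde C$ commutes with $R$ and $ReV=V$, we have
$$R\cdot\{(v,Cv)\,|\,v\in eV\}=\{(v,\tilde Cv)\,|\,v\in V\}.$$
Lemma \ref{l5} gives a basis of this subspace of $V\oplus V$. If it is formed by the columns of $\left[\begin{smallmatrix}Y_1\\Y_2\end{smallmatrix}\right]$, then $\tilde C=Y_2Y_1^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
With probability at least $1-1/n$, we have $S^\ell=R$, the equalities \eqref{e5} hold, and the spaces $E_j$ are found. We describe the algorithms in this event. Outside it they obey the same bounds, and they stop if a prescribed step is impossible.

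(a) Let $u_{j1},\dots,u_{jm_j}$ be the computed orthonormal basis of $E_j\cong M_j$. Let $C$ multiply all the vectors $u_{j\nu}$ by pairwise distinct integers. The operator $\tilde C$ is Hermitian, and its eigenspaces are
$$V_{j\nu}:=P_j\otimes u_{j\nu}.$$
A spectral decomposition gives orthonormal bases of these spaces, and the eigenvalues reveal the indices $j,\nu$. By \eqref{e4}, the $V_{j\nu}$ are simple $R$-modules, and two of them are isomorphic exactly when they have the same index $j$. The restrictions of $A$ to them are therefore indecomposable.

It remains to match the bases within each $j$. Let $C'_j$ send $u_{j1}$ to $\sum_\nu u_{j\nu}$ and the other basis vectors to zero. Write $\tilde C'$ in the basis just obtained. Its block from $V_{j1}$ to $V_{j\nu}$ is the isometric module isomorphism $v\otimes u_{j1}\mapsto v\otimes u_{j\nu}$. We use it to carry the basis of $V_{j1}$ to $V_{j\nu}$. This takes $O(n^\omega)$ operations in all, and the new basis vectors are the columns of $U$.

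(b) Run the test of Theorem \ref{t4}(a). If it answers ``not equivalent'', we are done. Otherwise apply the preceding constructions to the tuple $A\oplus B$ on $V=\mathbb C^n\oplus\mathbb C^n$. The orthogonal projection $\pi$ onto the first summand commutes with $R$. Hence $\pi=\bigoplus_jI\otimes\pi_j$, where $\pi_j$ is the restriction of $\pi$ to $E_j$.

If $A$ and $B$ are unitarily similar, then $P_j$ has the same multiplicity in both, that is,
$$\rank\pi_j=\rank(I-\pi_j).$$
One spectral decomposition, of $\bigoplus_j(2jI+\pi_j)$, gives orthonormal bases of the images and kernels of all $\pi_j$. From them we get operators $C_j$ with
$$C_j^*C_j=\pi_j,\qquad C_jC_j^*=I-\pi_j .$$
Then $\tilde C^*\tilde C=\pi$ and $\tilde C\tilde C^*=I-\pi$, so that
$$\tilde C=\begin{bmatrix}0&0\\U&0\end{bmatrix}$$
with a unitary $U$. Since $\tilde C$ commutes with $A_i\oplus B_i$, we have $UA_i=B_iU$.

We check these equations and $U^*U=I$ in $O(gn^\omega)$ operations. If some step or this check fails, we start again. Whether or not $A$ and $B$ are unitarily similar, each attempt gives an answer with probability at least $1/2$, and every answer is correct.
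\end{proof}

Through the tuple constructed in the proof of Corollary \ref{c1}, Theorem \ref{t5} also finds the indecomposable summands of a unitary representation of a quiver, and an isometry between two such representations. For real matrices, we obtain the following.

\begin{corollary}
Within the bounds of Theorem \ref{t5}{\rm(b)}, one can find a real orthogonal matrix that conjugates a given real tuple $A$ into a given real tuple $B$, or establish that there is none.
\end{corollary}

\begin{proof}
If there is no unitary matrix with this property, then there is no orthogonal one. Otherwise let $U=U_1+iU_2$, with real $U_1,U_2$, be given by Theorem \ref{t5}(b). The polynomial $\det(U_1+\tau U_2)$ has degree at most $n$ and is nonzero at $\tau=i$. Hence $T:=U_1+\tau U_2$ is nonsingular for at least half of the values $\tau\in\{1,\dots,2n\}$, and we find such a value by random trials. The real matrix $T$ satisfies $TA_j=B_jT$ and $TA_j^{\mathsf T}=B_j^{\mathsf T}T$ for all $j$. As in Lemma \ref{l4}, the required matrix is $T(T^{\mathsf T}T)^{-1/2}$.
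\end{proof}

\end{document}
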